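\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\hash}{\mathsf{hash}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Separating Topology-Hiding Broadcast from Oblivious Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider topology-hiding broadcast (THB), in which $n$ parties, each knowing only its own neighbors in a network, spread a message without revealing the rest of the network to a semi-honest coalition. Oblivious transfer (OT) suffices for general secure computation on a known network, and it has been open whether it suffices for THB. We show that the answer is negative for all relativizing constructions. First, there is an oracle relative to which two-message OT exists and THB does not, even on cycles of constant size and with a common random string. Second, the separation survives if secure computation may be applied recursively to its own code. For every unbounded efficiently computable $f$, there is an oracle relative to which two parties can securely compute all \emph{oracle} circuits in two messages with overhead $f$, and THB on cycles is impossible. The best known general construction, due to Ball, Bienstock, Kohl and Meyer, assumes two-party computation with constant overhead, so no relativizing construction can relax that constant to a growing function. Both separations follow from one bound: cryptographic calls nested to depth $d$ cannot hide a cycle with $O(9^d)$ vertices.
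\end{abstract}

\section{Introduction}
Consider $n$ parties joined by point-to-point links, where each party knows its own neighbors and nothing else about the network. One party wishes to send a message to all the others, and no coalition should learn anything about the links that do not touch it. For example, the links may be friendships in a social network, or they may reflect the positions of vehicles. This task is called topology-hiding broadcast (THB). It was formalized by Moran, Orlov and Richelson \cite{MOR}, together with topology-hiding computation (THC), in which the parties compute an arbitrary function under the same constraint. Broadcast is a special case of computation, so an impossibility result for THB applies to THC.

If the network need not be hidden, the parties simply forward the message. The round in which it arrives then reveals the distance to the sender. Encryption can conceal the arrival time, but it brings a leak of its own. A public key is a recognizable string, and coalition members who meet the same key can follow its progress through the network.

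Two ways around this leak are known. The first uses algebraic structure, for instance to change the key at every hop. After the work of \cite{HMTZ,AM}, this led to THC on all graphs against any number of semi-honest corruptions \cite{ALM}, which is now known from the decisional Diffie--Hellman, quadratic residuosity and learning with errors assumptions \cite{ALM,LLM}. The second way is generic. Groups of neighbors emulate virtual parties by secure computation, and the virtual parties run secure computations among themselves. This recursion gave THC for graphs of small diameter in \cite{MOR}. Ball, Bienstock, Kohl and Meyer \cite{BBKM} reached all graphs, assuming constant-round two-party computation with \emph{constant} computational overhead.

On a known network, oblivious transfer (OT) is enough for every secure computation \cite{Yao,GMW}. It is also necessary for THB with several corruptions \cite{BBMM}. Whether OT is \emph{sufficient} for THC is the question that motivates \cite{BBKM}. The known lower bounds show that THB requires key agreement or OT on various graph classes \cite{BBMM,BBCMM,BBCKMMM}, and constructions from weaker assumptions restrict the number of corruptions or the graphs \cite{BBCKMMM,BBC}. To our knowledge, no earlier result shows that THB needs more than OT.

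Our main contribution is to answer this question, in the negative, for relativizing constructions. An ordinary black-box separation would leave out the recursive method, because that method uses the code of the underlying primitive. We therefore follow \cite{BKSY,AS,GHMM} and use an oracle that operates on programs which themselves call the oracle. Any party may hand out such a program as an ideal black box, provided that the program only makes calls of a lower \emph{level}. We prove that levels $0,\ldots,d$ do not suffice for THB on a cycle with $O(9^d)$ vertices. With two levels, this separates THB from OT on a cycle of constant size. With slowly increasing levels, it separates THB from two-party computation of arbitrary oracle circuits with any superconstant overhead.

The proof has three steps. In a correct broadcast, there is a first moment at which two distant parties use the same non-public oracle entry. Until that moment the protocol is a local process, and a coalition can open the nested calls of its members, so with noticeable probability it sees the moment occur. Finally, what it has seen by then identifies the network among many candidates. The last step rests on an overlap inequality with no exponential loss in the number of rounds or parties.

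\bigskip
{\it Notation: For integers $a\le b$, $[a:b]$ is the set $\{a,\ldots,b\}$. The security parameter is $\kappa$, and $|\sigma|$ is the length of a string $\sigma$. Protocols and adversaries are uniform probabilistic oracle machines whose running time is polynomial in $\kappa$ whatever answers they receive. We ignore the negligible error in sampling from a set whose size is not a power of two.}

\section{Problem Statement}\label{sec:model}
There are $n$ parties, placed on a cycle $G$ with vertex set $[1:n]$. Each party receives $1^\kappa$, $n$, its own label, the labels of its two neighbors, and a common uniformly random string. Party 1 also receives a message $X\in\{0,1\}^\kappa$. The parties exchange messages with their neighbors in synchronous rounds, and each outputs a $\kappa$-bit string. A \emph{THB protocol} must satisfy two constraints.

\begin{itemize}
\item[] [Correctness] For all large $\kappa$, every $G$ and every $X$, all parties output $X$ with probability at least $1/2$.
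\item[] [Privacy] An adversary chooses $X$, a coalition $T\subset[1:n]$, and two cycles in which each member of $T$ has the same neighbors. It receives the common string and the views of $T$ in an honest execution on one of the two cycles, and outputs a bit. Its \emph{advantage}, the absolute difference between its probabilities of outputting 1 in the two cases, must be negligible.
\end{itemize}
These constraints follow from the usual simulation-based definition \cite{MOR}. A protocol for one-bit messages gives one for $\kappa$-bit messages by repetition.

We next define the oracle. Fix a \emph{level function} $\lev:\{1,2,\ldots\}\to\{0,1,\ldots\}$, computable in time polynomial in its argument. A \emph{point} is a nonempty binary string $\sigma$. The values $H(\sigma)\in\{0,1\}^{3|\sigma|}$ are independent and uniform. A point that starts with 1 is a \emph{program}; its remaining bits encode a deterministic oracle machine, followed by padding. The oracle answers two kinds of \emph{calls}.
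\begin{itemize}
\item $\hash(\sigma)$ returns $H(\sigma)$. The \emph{size} of this call is $|\sigma|$.
\item $\eval(h,y)$, where $|h|=3m$ and $|y|\le m$, has size $m$. The oracle finds the lexicographically first program $\sigma$ with $H(\sigma)=h$, runs it on $y$, and returns at most $m$ bits of its output. If there is no such program, it returns $\bot$.
\end{itemize}
The \emph{level} of a call of size $m$ is $\lev(m)$. A program of length $m$ may make \emph{nested} calls, subject to two limits: each has level less than $\lev(m)$, and their sizes sum to at most $m/2$. Its running time is limited by a fixed polynomial in $m$, large enough to evaluate a circuit with an $m$-bit description. A program that is about to exceed a limit stops and returns $\bot$. Thus a call of size $m$ gives rise to at most $2m$ calls in all. The caller does not see the nested calls.

All machines, including programs, may also query a fixed PSPACE-complete language. These queries do not count as calls. A protocol has \emph{depth at most $d$} if $\lev(m)\le d$ for every $m$ up to its running time, which we take to be at least $\kappa$.

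An \emph{oracle circuit} $C(x,y)$ may have gates for all oracle queries. Its description length $|C|$ is at least its number of input wires, its number of output wires, and the sum of the sizes of its calls. A two-party protocol \emph{securely computes} $C$ if Alice, holding $x$, obtains $C(x,y)$, where Bob holds $y$, and if the view of each party can be simulated in polynomial time from that party's input and output. The simulated view must be indistinguishable from the real one for every adversary, who also chooses $C$, $x$ and $y$. Semi-honest OT is the case $C(x,(y_0,y_1))=y_x$.

\section{Results}
We begin with the lower bound, which holds for every level function.

\begin{theorem}\label{thm:depth}
With probability 1 over $H$, there is no THB protocol of depth at most $d$ for cycles with $n=kP$ vertices, where
\begin{equation}
P=6\cdot 3^d,\qquad k>8P \mbox{ is a prime.}
\end{equation}
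Here $d$ and $k$ may be polynomial-time computable functions of $1^\kappa$, as long as $n$ is polynomially bounded.
\end{theorem}

By Bertrand's postulate we can take $k\le 16P$, so that $n\le 576\cdot 9^d$. In this model, hiding all cycles with up to $n$ vertices therefore requires depth $\Omega(\log n)$. Theorem \ref{thm:depth} is proved in Section \ref{sec:depth}. On the other hand, one additional level is enough for two-party computation.

\begin{theorem}\label{thm:2pc}
There is a constant $c_0\geq 4$ such that the following holds with probability 1 over $H$. Let $C$ be an oracle circuit of polynomial size and let $L=|C|+\kappa$. Suppose the parties are given a polynomially bounded $m\ge c_0L$ such that $\lev(m)$ exceeds $\lev(2L+2)$ and the level of every gate of $C$. Then $C$ can be securely computed with two messages in time $O(m)$.
\end{theorem}

Theorem \ref{thm:2pc} is proved in Section \ref{sec:2pc}. Two choices of the level function now give the separations.

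\begin{corollary}\label{cor:bb}
There is an oracle relative to which two-message OT exists and there is no THB protocol for cycles with $2682$ vertices.
\end{corollary}
{\it Proof:} Let $\lev(m)=m\bmod 2$. Theorem \ref{thm:2pc} with an odd $m$ gives OT. Every protocol has depth at most 1, so Theorem \ref{thm:depth} applies with $P=18$ and $k=149$. Fix an $H$ for which both theorems hold. \hfill\QED

\bigskip
Fully black-box constructions relativize \cite{RTV}, so there is no fully black-box construction of THB or THC from OT. The next corollary also covers constructions that apply secure computation to the code of the primitive, recursively and any number of times.

\begin{corollary}\label{cor:overhead}
Let $f\ge 2$ be an unbounded nondecreasing integer function, computable in time polynomial in its argument. There is an oracle relative to which
\begin{enumerate}
\item every polynomial-size oracle circuit $C$ can be securely computed with two messages in time $O(Lf(L))$, where $L=|C|+\kappa$, and
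\item no THB protocol works for all cycles with at most $\kappa$ vertices.
\end{enumerate}
\end{corollary}
{\it Proof:} Decreasing $f$ if needed, assume $f(j)\le j+2$. Put $t_0=1$ and $t_{j+1}=t_jf(j)$, and let $\lev(m)=j$ for $t_j\le m<t_{j+1}$.

For the first claim, let $j=\lev(c_0L)$ and $m=t_{j+1}$. Then $\lev(m)$ exceeds the level of every size up to $c_0L$. For large $\kappa$ we have $j\le\log_2(c_0L)\le L$, so $m\le c_0Lf(L)$. Now apply Theorem \ref{thm:2pc}.

For the second claim, $f\to\infty$ gives $\lev(m)=o(\log m)$. Hence a polynomial-time protocol has depth $d=o(\log\kappa)$ on all cycles with at most $\kappa$ vertices. Theorem \ref{thm:depth} rules it out for some $n\le576\cdot9^d=\kappa^{o(1)}$. \hfill\QED

\bigskip
{\it Remark: The assumption of \cite{BBKM} is constant-round two-party computation with constant overhead. By Corollary \ref{cor:overhead}, a relativizing construction cannot make do with overhead $\log\log\log L$, for example, even if it starts from a two-message protocol.}

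\section{Proof of Theorem \ref{thm:depth}}\label{sec:depth}
We use Finner's generalization of H\"older's inequality \cite{Finner}. Let $x=(x_1,\ldots,x_c)$ range over a product of finite sets. Let $A_1,\ldots,A_e\subset[1:c]$ cover every index exactly $R$ times, and let $\phi_l\ge0$ be a function of $x_{A_l}=(x_i)_{i\in A_l}$. Then
\begin{equation}\label{eq:finner}
\sum_x\prod_{l=1}^e\phi_l(x_{A_l})^{1/R}\le\prod_{l=1}^e\Big(\sum_{x_{A_l}}\phi_l(x_{A_l})\Big)^{1/R}.
\end{equation}

\subsection{Example with three parties}
The following example is not needed for the proof, but it shows how (\ref{eq:finner}) is used. Three parties on a path take turns producing symbols. The law of each symbol depends only on the earlier symbols of its producer and the producer's neighbors. Let $I_b$ be the law of the whole sequence when party $b$ is in the middle.

In the product $I_1I_2I_3$, each turn contributes three factors. One looks at both other parties, and the remaining two look at one other party each. Regrouping the factors gives
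\begin{equation}
I_1I_2I_3=\nu\,\mu_{12}\,\mu_{13}\,\mu_{23},
\end{equation}
where $\nu$ is a probability distribution on whole sequences and $\mu_{ab}$ is a probability distribution on the symbols of parties $a$ and $b$.

Suppose a sequence has at most $q$ symbols. Let $m_z$ be the sum of $(I_1I_2I_3)^{1/3}$ over the sequences in which parties 1 and 2 both produce $z$. By (\ref{eq:finner}), $m_z^{3/4}$ is at most the geometric mean of the four probabilities that $z$ appears under $\nu,\mu_{12},\mu_{13},\mu_{23}$. Hence $\sum_zm_z^{3/4}\le q$. If every $m_z$ is at most $\epsilon$, then $\sum_zm_z\le q\epsilon^{1/4}$. So the three laws barely overlap on sequences in which two parties share an unpredictable string. The regrouping is akin to the cut-and-paste property of communication protocols \cite{BJKS}.

\subsection{Executions and the public table}
An \emph{entry} is a pair $(\sigma,H(\sigma))$, and the call $\hash(\sigma)$ \emph{deposits} this entry. The \emph{name} of $\hash(\sigma)$ is $(\hash,\sigma)$, and the name of $\eval(h,y)$ is $(\eval,h)$. A call, or its name, \emph{matches} an entry $(\sigma,h)$ if the name is $(\hash,\sigma)$, or if $\sigma$ is a program and the name is $(\eval,h)$.

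Calls are answered \emph{lazily} from a table of entries as follows. A $\hash$ call reads $H$ and adds its entry to the table. An $\eval$ call searches for its program only in the current table. Nested calls are treated in the same way.

\begin{lemma}\label{lem:lazy}
Let $m_0\ge1$, and let the table initially hold all entries with $|\sigma|\le m_0$. A computation with at most $Q$ calls, nested ones included, runs identically with lazy and with true answers, except with probability $Q2^{-m_0}$. Also, $H$ is injective on the points longer than $m_0$, except with probability $2^{-m_0}$.
\end{lemma}
{\it Proof:} In the lazy run, $H$ is uniform outside the current table, given the past. The two runs can first differ only at a call $\eval(h,y)$ of size $m>m_0$ for which some point outside the table has value $h$. This has conditional probability at most $2^m2^{-3m}\le 2^{-m_0}$. The probability of a collision among points longer than $m_0$ is at most $\sum_{m>m_0}2^{2m}2^{-3m}=2^{-m_0}$. \hfill\QED

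\bigskip
Fix a protocol with $d,P,k,n$ as in the theorem. Add a last round in which each party calls $\hash$ on its output. This preserves privacy, since an adversary can make these calls itself. In all executions below $X$ is uniform, and we count it among the coins of party 1.

Within each round, let the parties act in the order of their labels, each for a fixed number of \emph{steps}. In a step, a party reads the messages sent to it in the preceding round, tosses coins, computes, and makes at most one call. The owner of step $t$ depends only on $t$. The \emph{record} of a step lists the messages read, the coins, and the call with all calls nested in it, together with their arguments and answers. Calls are ordered by the time at which they start, and nested calls are attributed to the owner of the step. Let $q\ge\max(\kappa,n)$ be a polynomial that bounds the number of steps and the number of calls in a step. Set
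\begin{equation}\label{eq:par}
M=q^{80},\qquad m_0=\lceil161\log_2q\rceil,\qquad\delta=q^{-78}.
\end{equation}

As in \cite{IR,BM}, the adversary first learns the entries that are likely to be used. It starts from all entries with $|\sigma|\le m_0$. It then simulates $M$ executions on independent uniform cycles, answering all calls lazily from one growing table. The final table $\Lambda$ has polynomial size and is called the \emph{public table}.

All executions in one experiment use the same common string, and conditioning on $\Lambda$ includes conditioning on that string. Since $\Lambda$ is obtained only by reading values of $H$, the other values are independent and uniform given $\Lambda$.

The \emph{challenge} is one more execution, with true answers. Let $\mathcal E$ be the event that $H$ is injective on points longer than $m_0$, and that lazy and true answers agree throughout the $M$ simulations and the challenge. By Lemma \ref{lem:lazy},
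\begin{equation}\label{eq:good}
\Pr(\mathcal E^c)\le\big((M+1)q^2+1\big)2^{-m_0}\le\delta.
\end{equation}

For each level $j\in[0:d]$ put
\begin{equation}
a_j=3^{d-j},
\end{equation}
so that $P=6a_0$. A call of level $j$ by party $u$ is \emph{far} if it matches an entry outside $\Lambda$ that was deposited earlier in the execution by some party at distance more than $2a_j$ from $u$.

\subsection{The coalition and what it sees}
Let $B$ be a uniformly random assignment of the $n$ labels to pairs $(b,p)\in\mathbb Z_k\times[0:P-1]$. We call $b$ the \emph{block} and $p$ the \emph{position} of the party. Put $N=(k-1)/2$, so that $N\ge4P$. For a \emph{stride} $s\in[1:N]$, the graph $G_s$ joins consecutive positions in each block, and joins $(b,P-1)$ to $(b+s,0)$. It is a single cycle because $k$ is prime. The coalition $T$ consists of positions $1,\ldots,P-2$ of every block. Its members have the same neighbors for all $s$. The challenge takes place on $G_s$ for a uniform $s$.

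A call of level $j$ is \emph{exposed} if its party has a position in $[a_j:P-1-a_j]$. Positions $[a_0:P-1-a_0]$ form the \emph{core} of a block, where all calls are exposed. The \emph{symbol} of a step is its whole record if the owner is in a core, and otherwise the list of its exposed calls.

We say that the challenge is \emph{caught} if it has a far call, the first far call is exposed, and this call matches an entry outside $\Lambda$ deposited by an earlier exposed call in another block.

\begin{lemma}\label{lem:catch}
Condition on $H$, on the simulations that produce $\Lambda$, on the cycle, and on a challenge execution that contains a far call. Then the challenge is caught with probability at least $1/P$.
\end{lemma}
{\it Proof:} For every $s$, reading $G_s$ from $(0,0)$ gives a uniformly random ordering of the labels. The execution depends on $(B,s)$ only through the cycle. So the division of the cycle into blocks is conditionally uniform among the $P$ possibilities, and it suffices to find one that works.

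Let the first far call be made by $u$ at level $j$, and write $a=a_j$. Let $v$ be a party at distance $D\ge2a+1$ that deposited a matching entry outside $\Lambda$. That call also has level $j$. If $D\ge P$, then $u$ and $v$ are always in different blocks. Each of the two calls is unexposed for $2a$ divisions, and $4a<P$. If $D<P$, orient the cycle from $u$ towards $v$ and put $u$ at position $P-1-a$. Then $v$ is in the next block at position $D-a-1\in[a:P-1-a]$. \hfill\QED

\bigskip
The adversary \emph{replays} each block separately, using $\Lambda$, the oracle, and the views of the coalition members in that block. It writes down their calls in order. Suppose it writes down an $\eval$ call that matches an entry of $\Lambda$, or an entry deposited by a call already written down for this block. It then runs the lexicographically first such program on the input of the call. It obtains the answers to the nested calls from the oracle, and writes down and processes those calls in the same way. If $H$ is injective on points longer than $m_0$, the program is the correct one, so every call written down really occurred.

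Among the calls written down in all blocks, the \emph{alarm} is the first exposed call that matches an entry outside $\Lambda$ deposited by an earlier exposed call written down in another block. If there is an alarm, the adversary forms a \emph{report} $(r,w,z)$. Here $r$ is the step of the alarm, $z$ is its name, and $w$ lists the symbols of steps $1,\ldots,r-1$, as far as the views and the replay show them.

\begin{lemma}\label{lem:replay}
Suppose $\mathcal E$ holds and the challenge is caught. Then the alarm is the first far call, and $w$ is the true sequence of symbols.
\end{lemma}
{\it Proof:} We show by induction on time that every exposed call, up to and including the first far call, is written down. Let such a call have level $j$ and belong to $u$. Since $a_j\ge1$, we have $u\in T$. If the call is not nested, it is in the view of $u$.

Otherwise it is directly nested in an earlier $\eval$ call of some level $j'>j$. That call is exposed, so it is written down, and it is not far. By $\mathcal E$, the entry of its program is in $\Lambda$ or was deposited earlier. In the latter case the deposit was made within distance $2a_{j'}$ of $u$. Because $a_j-2a_{j'}\ge a_{j'}$, the depositing call is in the same block and is exposed, so it was written down. In both cases the replay runs the program, and writes down the nested call.

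Two exposed calls of level $j$ in different blocks are at distance at least $2a_j+1$. Hence an alarm is always a far call. The first far call qualifies as an alarm because the challenge is caught. Both claims follow. \hfill\QED

\subsection{The name of the alarm is unpredictable}
Let $p_z$ be the probability that there is an alarm with name $z$, given $(H,\Lambda,B,s)$. The table $\Lambda$ was learned on random cycles, so it might miss a name that is likely on this particular cycle. We use privacy to exclude this.

Choose distinct blocks $i,i'$ uniformly at random. Let $G'$ be a uniform cycle containing the path of block $i$. Let $G''$ be a uniform cycle containing the path of block $i'$, chosen independently given $B,i,i'$. For two executions $Y_1,Y_2$, let $\mathcal K$ be the following event: the replay of block $i$ in $Y_1$ writes down a call that matches an entry outside $\Lambda$ deposited by a call written down in the replay of block $i'$ in $Y_2$. We define two adversaries, both of which generate $\Lambda$ and output 1 if $\mathcal K$ occurs.
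\begin{itemize}
\item $\mathcal A_1$ corrupts $T$ within block $i$, receives its views in an execution $Y_1$ on $G_s$ or $G'$, and runs $Y_2$ on $G_s$ by itself.
\item $\mathcal A_2$ corrupts $T$ within block $i'$, receives its views in an execution $Y_2$ on $G_s$ or $G''$, and runs $Y_1$ on $G'$ by itself.
\end{itemize}

\begin{lemma}\label{lem:light}
Let $\mathcal H'$ be a measurable set of functions $H$ that are injective on points longer than $m_0$, and for which $\mathcal A_1$ and $\mathcal A_2$ have advantage at most $\delta$. Then
\begin{equation}
\E\Big[1(H\in\mathcal H')\sum_zp_z^2\Big]\le6q^{-74}.
\end{equation}
\end{lemma}
{\it Proof:} Write $p_z=\sum_{i\ne i'}p_{z,i,i'}$, according to the block $i$ of the alarm and the first block $i'\neq i$ with a qualifying deposit. Take two independent executions on $G_s$. If both have an alarm with the same triple $(z,i,i')$, then $\mathcal K$ occurs for $(i,i')$. By the Cauchy--Schwarz inequality,
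\begin{align}
\E\Big[1(H\in\mathcal H')\sum_zp_z^2\Big]
&\le k^2\sum_{i\ne i'}\E\Big[1(H\in\mathcal H')\sum_zp_{z,i,i'}^2\Big]\notag\\
&\le k^4\Pr\nolimits_{G_s,G_s}(H\in\mathcal H',\mathcal K)\notag\\
&\le k^4\big(\Pr\nolimits_{G',G''}(H\in\mathcal H',\mathcal K)+2\delta\big),\label{eq:hyb}
\end{align}
where the subscripts give the cycles of $Y_1$ and $Y_2$. The last step uses $\mathcal A_1$ and then $\mathcal A_2$.

For $H\in\mathcal H'$, the event $\mathcal K$ implies the event $\mathcal K^*$ that some call of $Y_1$ matches an entry outside $\Lambda$ deposited in $Y_2$. This event does not refer to blocks. Two independent uniform sequences of $P$ distinct labels are disjoint with probability at least $1-P^2/n\ge1/2$. Given that they are disjoint, they are distributed as blocks $i$ and $i'$. So the law of $(G',G'')$ is at most twice the law of two independent uniform cycles.

It remains to bound $\mathcal K^*$ for independent uniform cycles. Replace the $M$ simulations by executions with true answers and the same coins, which costs at most $\delta$ by (\ref{eq:good}). Fix $H\in\mathcal H'$, the common string, and $Y_1$. Each of the at most $q^2$ calls of $Y_1$ matches at most one entry with $|\sigma|>m_0$. The $M$ executions and $Y_2$ are independent and identically distributed. So the probability that $Y_2$ deposits a given entry and none of the others does is at most $1/M$. Therefore
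\begin{equation}
\Pr\nolimits_{G',G''}(H\in\mathcal H',\mathcal K)\le2(q^2/M+\delta)=4\delta .
\end{equation}
Substituting into (\ref{eq:hyb}) gives the bound $6k^4\delta\le6q^{-74}$. \hfill\QED

\subsection{Different strides barely overlap}
Throughout this subsection, $\Lambda$ and $B$ are fixed. The \emph{local process} on $G_s$ runs the protocol without $H$. A call of level $j$ by $u$ is answered from $\Lambda$ and from the entries deposited earlier by parties within distance $2a_j$ of $u$. If several of these entries match, the lexicographically first is used. If none matches, a $\hash$ call gets a fresh uniform answer and an $\eval$ call gets $\bot$.

Compare this with an execution answered lazily from $\Lambda$. For a call that is not far, both rules find the same matching entries. So the two can be coupled to agree up to the first far call, including the name of that call.

Fix a step $r$. Run the local process through step $r$, and let $o_t$ be the symbol of step $t$ for $t<r$. Let $o_r$ be the name of the $e$-th call of step $r$, where $e$ is uniform in $[1:q]$, or $\bot$ if there is no such call. Denote the law of $o=(o_1,\ldots,o_r)$ by $I_{s,r}$. The coupling gives, for the lazily answered execution on $G_s$,
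\begin{equation}\label{eq:couple}
\Pr(\mbox{the first far call is in step $r$, has name $z$, and the earlier symbols are $w$})\le q\,I_{s,r}(w,z).
\end{equation}
Let $b(t)$ be the block of the owner of step $t$. We say that $o_t$ belongs to block $b(t)$.

\begin{lemma}\label{lem:factor}
We have $I_{s,r}(o)=\prod_{t=1}^r\pi^s_t$, where $\pi_t^s$ is a probability distribution for $o_t$ that depends only on the earlier symbols of blocks $b(t)-s$, $b(t)$ and $b(t)+s$.
\end{lemma}
{\it Proof:} Call the stretch of $G_s$ between two consecutive cores a \emph{gap}. The probability of the records of steps $1,\ldots,t-1$ is a product with one factor per step. Each factor involves only the records of parties within distance $2a_0$ of the owner of that step. Such a neighborhood has $4a_0+1$ vertices, and a core has $4a_0$. So the neighborhood lies within one core, or within one gap and the two cores next to it.

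Condition on $o_1,\ldots,o_{t-1}$. This fixes all records in the cores. It restricts the records in each gap by a condition that involves only the symbols of the two blocks meeting that gap. Hence the records in different gaps are conditionally independent, and their law in one gap is determined by the symbols of those two blocks.

Step $t$ depends only on the core of $b(t)$, the two gaps next to it, and the cores of $b(t)\pm s$. So the conditional law of $o_t$ has the stated form. If the earlier symbols of the three blocks occur in no sequence of positive probability, define $\pi_t^s$ arbitrarily on the finite set of possible symbols. \hfill\QED

\bigskip
For a block $i'\ne b(r)$ and a name $z$, let $E_{z,i'}$ be the set of sequences $o$ such that $o_r=z$ and some symbol of block $i'$ lists a $\hash$ call whose entry is matched by $z$.

\begin{lemma}\label{lem:overlap}
Let $s\ne s'$ be strides, let $i'\ne b(r)$, and put $m_z=\sum_{o\in E_{z,i'}}\sqrt{I_{s,r}(o)I_{s',r}(o)}$. Then
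\begin{equation}
\sum_zm_z^{8/9}\le3q^2.
\end{equation}
\end{lemma}
{\it Proof:} Join two blocks if their difference is one of $\pm s\pm s'$. These residues are nonzero because $s,s'\in[1:N]$ are distinct. We get a graph with no loops and with degrees at most 4. Give $b(r)$ and $i'$ different colors, and extend greedily to a proper coloring with colors $1,\ldots,5$.

For every block $b$, the sets $\{b-s,b+s\}$ and $\{b-s',b+s'\}$ have no color in common. So for each of the four colors $c$ other than that of $b$, we can choose $\tau(b,c)\in\{s,s'\}$ such that neither of the blocks $b\pm\tau(b,c)$ has color $c$. Define
\begin{equation}
\mu_c=\prod_{t:\ b(t)\text{ does not have color }c}\pi_t^{\tau(b(t),c)},\qquad c\in[1:5].
\end{equation}
Each factor is a law for one symbol, given earlier symbols outside color $c$. Hence $\mu_c$ is a probability distribution on the symbols outside color $c$.

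Each step $t$ contributes to exactly four of the $\mu_c$. For $l\in[1:4]$, let $\nu_l$ be the product over all $t$ of whichever of $\pi_t^s,\pi_t^{s'}$ was \emph{not} used in the $l$-th of these four contributions. Each $\nu_l$ is a probability distribution on whole sequences, and by Lemma \ref{lem:factor},
\begin{equation}\label{eq:regroup}
(I_{s,r}I_{s',r})^4=\prod_{c=1}^5\mu_c\prod_{l=1}^4\nu_l .
\end{equation}

Say that a whole or partial sequence \emph{marks} $z$ if it includes $o_r=z$, or if it lists a $\hash$ call whose entry is matched by $z$. Any sequence marks at most $2q^2+1\le3q^2$ names. Write $\mu_c[z]$ and $\nu_l[z]$ for the probabilities of marking $z$. A sequence in $E_{z,i'}$ marks $z$ in two blocks of different colors, so it still marks $z$ after any one color is deleted.

Now apply (\ref{eq:finner}) with one coordinate per color. The nine functions are the $\mu_c$ and $\nu_l$, each multiplied by the indicator of marking $z$. Every color is covered $R=8$ times, so (\ref{eq:regroup}) gives
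\begin{equation}
m_z\le\prod_{c=1}^5\mu_c[z]^{1/8}\prod_{l=1}^4\nu_l[z]^{1/8}.
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}
m_z^{8/9}\le\frac19\Big(\sum_{c=1}^5\mu_c[z]+\sum_{l=1}^4\nu_l[z]\Big).
\end{equation}
Summing over $z$ proves the lemma. \hfill\QED

\subsection{Identifying the stride}
The third adversary $\mathcal A_3$ chooses $B$ and independent uniform strides $s,s^\circ$, and submits $T$, $G_s$ and $G_{s^\circ}$. It generates $\Lambda$ and replays the blocks. If it obtains a report $(r,w,z)$, it computes the smallest stride $\hat s$ that maximizes $I_{\hat s,r}(w,z)$. It outputs 1 if there is a report and $\hat s=s$. Given $\Lambda$ and $B$, the probabilities $I_{\hat s,r}(w,z)$ can be computed in polynomial space. So $\mathcal A_3$ runs in polynomial time with its PSPACE oracle.

Suppose the protocol is correct and private for a set of $H$ of positive probability. For each such $H$ there is a $\kappa_0$ beyond which correctness holds and all three adversaries have advantage at most $\delta$. Hence one $\kappa_0$ works for a set $\mathcal H$ of probability $\gamma>0$, where $\gamma$ does not depend on $\kappa$. Let $\kappa\ge\kappa_0$ be large.

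When the execution is on $G_{s^\circ}$, the guess $\hat s$ is independent of $s$. So when the execution is on $G_s$,
\begin{equation}\label{eq:upper}
\Pr(H\in\mathcal H,\ \hat s=s)\le\gamma\,(1/N+\delta)\le\frac{\gamma}{4P}+\delta .
\end{equation}

We now bound the same probability from below. If all parties output $X$ and the entry of $X$ is not in $\Lambda$, then the last round contains a far call. The entry of $X$ is in $\Lambda$ with probability at most $\mathrm{poly}(\kappa)2^{-\kappa}\le\delta$. Let $\mathcal C$ be the event that $H\in\mathcal H$, $\mathcal E$ holds, and the challenge is caught. By correctness, (\ref{eq:good}) and Lemma \ref{lem:catch},
\begin{equation}\label{eq:caught}
\Pr(\mathcal C)\ge\frac{\gamma/2-2\delta}{P}.
\end{equation}

It remains to show that the guess is rarely wrong on $\mathcal C$. Define
\begin{equation}
A(r,w,z)=\Pr\big(\mathcal C,\mbox{ the report is }(r,w,z)\mid\Lambda,B,s\big),\qquad\bar p_z=\sum_{r,w}A(r,w,z).
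\end{equation}
By Lemma \ref{lem:replay} and (\ref{eq:couple}), we have $A(r,w,z)\le qI_{s,r}(w,z)$. Moreover, $A(r,w,z)>0$ implies $(w,z)\in E_{z,i'}$ for some $i'\ne b(r)$. Put $\epsilon=q^{-72}$. We split the names into two cases.

\begin{enumerate}
\item $\bar p_z>\epsilon$. Let $\mathcal H'$ consist of the $H\in\mathcal H$ that are injective on points longer than $m_0$. Then $\bar p_z\le\E[1(H\in\mathcal H')p_z\mid\Lambda,B,s]$. By Jensen's inequality and Lemma \ref{lem:light}, these names have total expected mass at most
\begin{equation}
\epsilon^{-1}\,\E\sum_z\bar p_z^{\,2}\le6q^{-2}.
\end{equation}

\item $\bar p_z\le\epsilon$. Fix $r$, a block $i'\ne b(r)$, and a stride $s'\ne s$. If $\hat s=s'$, then $I_{s',r}(w,z)\ge I_{s,r}(w,z)$, and so
\[
A(r,w,z)\le q\sqrt{I_{s,r}(w,z)I_{s',r}(w,z)}.
\]
The mass of such reports in $E_{z,i'}$ is therefore at most $\min(\epsilon,qm_z)\le\epsilon^{1/9}q\,m_z^{8/9}$. Sum over $z$ using Lemma \ref{lem:overlap}, and then over $r$, $i'$ and $s'$. The total is at most
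\begin{equation}
3q^3\epsilon^{1/9}\cdot qk^2\le3q^{-2}.
\end{equation}
\end{enumerate}

Thus $\Pr(\mathcal C,\ \hat s\ne s)\le9q^{-2}$. Combining this with (\ref{eq:upper}) and (\ref{eq:caught}), and using $P\le q$, we obtain
\begin{equation}
\frac{\gamma}{4q}\le\frac{\gamma}{4P}\le3\delta+9q^{-2}.
\end{equation}
This is false for large $\kappa$. So the protocol is a THB protocol with probability 0. There are only countably many choices of the protocol and of the functions $d$ and $k$, and Theorem \ref{thm:depth} follows. \hfill\QED

\section{Proof of Theorem \ref{thm:2pc}}\label{sec:2pc}
\subsection{The protocol}
Alice chooses a uniform key $K\in\{0,1\}^\kappa$. She forms a program $\sigma$ of length $m$ that contains $K$, at a fixed location, together with $x$ and $C$. On input $(y,\rho)$ with $\rho\in\{0,1\}^\kappa$, the program computes
\begin{equation}\label{eq:aux}
\theta=\hash(00\|K\|y\|\rho),\qquad e=C(x,y)\oplus\hash(01\|K\|\theta),
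\end{equation}
and returns $(\theta,e)$. On inputs of any other length it returns $\bot$. Both arguments in (\ref{eq:aux}) are padded with zeros to length $2L+2$. The first answer is truncated to $\kappa$ bits, and the second to the output length of $C$. If $c_0$ is large enough, $\sigma$ fits in $m$ bits and respects all limits on programs.

Alice sends $h=\hash(\sigma)$. Bob chooses a uniform $\rho$ and replies with $\eval(h,(y,\rho))$. Alice removes the mask from $e$ with one call. Both parties run in time $O(m)$. The output is correct whenever $H$ is injective on points longer than $\kappa$. By Lemma \ref{lem:lazy} and the Borel--Cantelli lemma, with probability 1 this holds for all large $\kappa$.

\subsection{Security}
We first average over $H$. Let $Q$ be a polynomial bound on the number of calls in an experiment, nested ones included.

{\it Alice's view.} The simulator chooses $K$ and $\theta$ uniformly, and computes $e$ from the output as in (\ref{eq:aux}). The padded point $00\|K\|y\|\rho$ is not a program, so its value affects nothing except $\hash$ calls on it. Apart from a failure of injectivity, the real and simulated experiments can therefore be coupled to agree unless some other call hashes this point. In the simulated experiment $\rho$ is independent of all calls. So the experiments differ with probability at most $(Q+1)2^{-\kappa}$.

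{\it Bob's view.} The simulator runs the protocol with $x=0$. It suffices to show that, for every $x$, the real experiment is close to one that does not depend on $x$.

In the \emph{ideal} experiment, Alice makes no call and sends a fresh uniform $h$. Every later call $\eval(h,\cdot)$, nested or not, is answered by running $\sigma$ with a private random function in place of the two $\hash$ calls in (\ref{eq:aux}). Each new valid input then receives a uniform $\theta$. Unless two of these values coincide, which has probability at most $Q^22^{-\kappa}$, it also receives an independent uniform $e$. The oracle has no state, so evaluating $C$ has no other effect. Hence the ideal experiment is within $Q^22^{-\kappa}$ of one that does not depend on $x$.

To compare the real and ideal experiments, answer the calls in both lazily, with $m_0=\kappa$. By the proof of Lemma \ref{lem:lazy}, this changes each with probability at most $Q2^{-\kappa}$. The two lazy experiments agree unless another entry has the value $h$, or some other call hashes $\sigma$ or a point that starts with $00\|K$ or $01\|K$. In the ideal experiment, the first event has probability at most $Q2^{-\kappa}$. So does the second, because the other calls are independent of $K$ and each can hit at most one value of $K$.

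We have shown the following for either party and every adversary. If $\Delta(H)$ is the signed difference between the adversary's acceptance probabilities in the real and simulated experiments, then $|\E\,\Delta(H)|=O(Q^22^{-\kappa})$.

To fix $H$, we use the standard sign-estimation argument (see \cite{BG}). A second adversary privately runs the first one on a uniformly chosen experiment, with the same oracle. It then runs the first one on its own challenge, and flips the answer if the private guess was wrong. Its signed difference is $\Delta(H)^2$. Hence $\E\,\Delta(H)^2\le\mathrm{poly}(\kappa)2^{-\kappa}$. By Markov's inequality and the Borel--Cantelli lemma, with probability 1 we have $|\Delta(H)|\le2^{-\kappa/4}$ for all large $\kappa$. There are countably many adversaries, so Theorem \ref{thm:2pc} follows. \hfill\QED

\section{Discussion}
We have shown that hiding a network is strictly harder than secure computation on a known network, as far as relativizing constructions are concerned. The obstacle is that an oracle entry can be recognized wherever it is used. Each level of nesting increases the distance over which an entry can be used unnoticed by only a constant factor. Logarithmic depth is therefore needed, and a superconstant overhead per level makes the total cost superpolynomial.

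The result concerns relativizing constructions only. An unconditional statement that OT exists and THB does not would in particular refute the decisional Diffie--Hellman assumption \cite{AM}. Our model captures secure computation and obfuscation of circuits that contain the primitive as a gate. It does not capture methods that split the primitive into elementary gates and evaluate them with a compact homomorphic scheme, nor a trusted setup with hidden structure. A construction of THC from OT alone would have to use some technique that fails relative to the oracle of Corollary \ref{cor:overhead}.

Finally, our coalition contains $n-2k$ parties, which is within the dishonest-majority setting of \cite{ALM,BBKM}. For a single corruption, key agreement already suffices for THB \cite{BBCKMMM}. We do not know the smallest coalition for which the separation holds.

\end{document}
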